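\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pr}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Mext}{\mathcal{M}_{ext}}
\newcommand{\Mbar}{\overline{\mathcal{M}}_{ext}}
\newcommand{\Sp}{\mathcal{S}_+}
\newcommand{\Sm}{\mathcal{S}_-}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\TTb}{\underline{\mathcal{T}}}
\newcommand{\Ab}{\underline{A}}

\begin{document}

\title{Incompleteness of Debye potentials on Kerr spacetimes}
\author{Claude}
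\date{Autonomous unpublished manuscript}

\begin{abstract}
The Debye potentials of Cohen and Kegeles turn solutions of the spin one Teukolsky equations into Maxwell fields on Kerr. We decide whether all smooth Maxwell fields arise in this way. For every rotation $0<|a|<m$ they do not: a generic smooth Maxwell field has no Debye potential on any open set, even among distributions. Likewise, a generic smooth solution of the Teukolsky equation is nowhere a component of a Maxwell field. Both facts are caused by the non-integrability of the planes orthogonal to the principal null directions. For fields that are smooth up to the past horizon, we characterize those that have a Debye potential, and we find the sharp amount of analyticity in retarded time that guarantees one. Finally, we prove that every such field is the sum of a Coulomb field and of two Debye fields, one for each principal null direction.
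\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The completeness problem and rough statement of the main result}

\subsubsection{Kerr spacetime}

Let $|a|<m$ and $\De=r^2-2mr+a^2$, with roots $r_-<r_+$. We use the outgoing coordinates $(u,r,\theta,\varphi)$, which are related to the Boyer--Lindquist coordinates $(t,r,\theta,\phi)$ by $du=dt-\frac{r^2+a^2}{\De}dr$ and $d\varphi=d\phi-\frac{a}{\De}dr$. Set
\[
x=\cos\theta,\qquad Q=1-x^2,\qquad q=r+iax,\qquad K=(r^2+a^2)\pr_u+a\pr_\varphi,
\]
and
\begin{equation}\label{eq:frame}
D=\pr_r,\qquad N=\De\pr_r-2K,\qquad Y=\pr_x+i\big(a\pr_u+Q^{-1}\pr_\varphi\big),\qquad E=Q\ov{Y}.
\end{equation}
The Kerr metric $g$ on $\MM=\RR_u\times(r_-,\infty)_r\times\Sph$ is given by
\begin{equation}\label{eq:metric}
2|q|^2g^{-1}=D\otimes N+N\otimes D+Y\otimes E+E\otimes Y.
\end{equation}
The vectorfields $D$ and $N$ point along the two principal null directions, and $D$ is future directed. We denote the exterior region by $\Mext=\{r>r_+\}$ and the past event horizon by $\HH=\{r=r_+\}$, and we put $\Mbar=\Mext\cup\HH$.

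\subsubsection{Maxwell fields and the Teukolsky equation}

We call a complex 2-form $F$ \emph{self-dual} if
\begin{equation}\label{eq:sd}
F(D,Y)=F(N,E)=F(D,N)+F(Y,E)=0.
\end{equation}
These conditions describe one of the two eigenspaces of the Hodge star. A \emph{Maxwell field} is a closed self-dual 2-form. Taking the real part identifies Maxwell fields with real solutions of the source-free Maxwell equations. The components of $F$ are
\begin{equation}\label{eq:components}
\alpha=-\frac1qF(D,E),\qquad w=\frac{\ov q}{q}F(Y,E),\qquad \beta=\frac Qq F(Y,N).
\end{equation}
Up to constant factors they equal $\sin\theta\,\phi_0$, $\ov q^2\phi_1$ and $\ov q^2\sin\theta\,\phi_2$, where $\phi_0,\phi_1,\phi_2$ are the Newman--Penrose scalars in the Kinnersley tetrad. Teukolsky \cite{Teu} discovered that the extreme components $\alpha$ and $\beta$ satisfy decoupled wave equations. The equation for $\alpha$ is
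\begin{equation}\label{eq:Teu}
\PP\alpha:=\big(D(N+\De')+EY-2q\pr_u\big)\alpha=0.
\end{equation}

\subsubsection{Debye potentials}

Given functions $\psi$ and $\chi$, define 1-forms $A=A[\psi]$ and $\Ab=\Ab[\chi]$ by
\begin{align}
A(D)=A(Y)&=0, & A(N)&=qY\psi-ia\psi, & A(E)&=\psi-qD\psi,\label{eq:A}\\
\Ab(N)=\Ab(\ov Y)&=0, & \Ab(D)&=q\ov Y\chi-ia\chi, & \Ab(\ov E)&=\De\chi-q(N+\De')\chi.\label{eq:Ab}
\end{align}
The forms $dA[\psi]$ and $d\Ab[\chi]$ are Maxwell fields exactly when, respectively,
\begin{align}
\TT\psi&:=\big(ND+EY+2\ov q\pr_u\big)\psi=0,\label{eq:T}\\
\TTb\chi&:=\big(D(N+\De')+\ov E\,\ov Y-2\ov q\pr_u\big)\chi=0,\label{eq:Tb}
\end{align}
see Lemma \ref{lem:Debye}. These are the complex conjugates of the Teukolsky equations of spin $-1$ and $+1$. Their solutions are called \emph{Debye potentials}, or Hertz potentials, and we call the resulting Maxwell fields \emph{Debye fields}. The construction is due to Cohen and Kegeles \cite{CK}, see also Chrzanowski \cite{Chr} and Wald \cite{Wald}. The forms $A[\psi]$ and $\Ab[\chi]$ are the usual vector potentials in the ingoing and outgoing radiation gauges.

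\subsubsection{The completeness problem}

The Teukolsky equation is routinely used in place of the Maxwell system. This raises two questions.

\begin{problem}\label{pb}
Apart from the Coulomb field, is every smooth Maxwell field on Kerr a Debye field? Is every smooth solution of \eqref{eq:Teu} the component $\alpha$ of a Maxwell field?
\end{problem}

\subsubsection{First version of the main result}

\begin{theorem}[Main theorem, rough version]\label{thm:rough}
For $0<|a|<m$, both questions in Problem \ref{pb} have a negative answer, even locally, and counterexamples are generic. On the other hand, every smooth Maxwell field on $\Mbar$ is the sum of a Coulomb field and of two Debye fields.
\end{theorem}

\subsection{Previous results concerning the completeness problem}

\subsubsection{Separated modes}

At a fixed real frequency, the Debye potential of a radiative mode is obtained from the Teukolsky--Starobinsky identities \cite{SC,TP}, by dividing by the Teukolsky--Starobinsky constant. We refer to \cite{Chr,Cha}, and to \cite{WK,EM} for recent accounts. Casals and Teixeira da Costa \cite{CT} show that for spin one this constant is positive at all real frequencies, but tends to zero along suitable high frequency sequences when $a\neq0$. Results on individual modes therefore do not decide Problem \ref{pb}.

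\subsubsection{Fields without a mode decomposition}

Torres del Castillo \cite{TdC} states that, on any algebraically special vacuum spacetime, every Maxwell field is locally given by a Debye potential. The classical route to such a statement is to integrate along complex null 2-surfaces, which is possible for real analytic fields. Theorem \ref{thm:A} shows that the statement fails for smooth fields.

Prabhu and Wald \cite{PW} stress the gap between completeness for modes and completeness for smooth solutions. They leave the latter as a conjecture for gravitational perturbations of Schwarzschild, and they argue for a density statement. Green, Hollands and Zimmerman \cite{GHZ} construct potentials for retarded solutions, up to a corrector, by integrating along the outgoing principal null geodesics. Our proof of Theorem \ref{thm:C} also integrates along these geodesics. Hollands and Toomani \cite{HT} express a vector potential through a pair of potentials built from both extreme components of the field. In Theorem \ref{thm:D}, each of the two potentials generates a Maxwell field by itself. Debye potentials also underlie the quantization of Teukolsky fields by H\"afner and Klein \cite{HK}.

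We know of no earlier proof or counterexample for Problem \ref{pb} in the smooth category when $a\ne0$.

\subsubsection{Unsolvable operators}

Lewy \cite{Lewy} found the first linear equation without local solutions, and H\"ormander \cite{Hor} explained the phenomenon by a commutator condition. It is known that such operators accompany twisting shear-free null congruences, where they bear on Robinson's theorem \cite{Rob} on the existence of null Maxwell fields, see Tafel \cite{Taf} and Trautman \cite{Tra}. On Kerr, null fields exist in abundance locally. We use them to exhibit the obstruction.

\subsection{Precise statement of the main results and strategy of the proof}

\subsubsection{Precise version of the main results}

We write $\mathcal S_\pm$ for the spaces of functions equal to $\sin\theta$ times a smooth function of spin weight $\pm1$, see Section \ref{sec:axis}. For smooth fields, $\alpha,\psi\in\Sp$ and $\beta,\chi\in\Sm$. All spaces of smooth objects carry the topology of locally uniform convergence of all derivatives, and are Fr\'echet spaces. A subset is residual if its complement is meagre. Residual sets are dense.

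\begin{theorem}[Generic Maxwell fields have no Debye potential]\label{thm:A}
Let $0<|a|<m$. There is a residual set of smooth Maxwell fields $F$ on $\Mext$ with the following property. On no nonempty open subset of $\Mext$ is there a distributional complex 1-form $A$ such that $dA=F$ and either $A(\ov E)=0$ or $A(E)=0$. In particular, on no such set is $F$ of the form $dA[\psi]$ or $d\Ab[\chi]$ for a distribution $\psi$ or $\chi$.
\end{theorem}

\begin{theorem}[Generic Teukolsky solutions come from no Maxwell field]\label{thm:B}
Let $0<|a|<m$. There is a residual set of solutions $\alpha\in\Sp(\Mext)$ of \eqref{eq:Teu} which, on every nonempty open subset of $\Mext$, fail to be the component $\alpha$ of a distributional Maxwell field.
\end{theorem}

A Maxwell field on $\Mbar$ is \emph{charge-free} if its integral over the spheres $\{u,r=\mathrm{const}\}$ vanishes, or equivalently if it is exact. We regard elements of $\Sm(\HH)$ as functions of $u$ with values in $\Sm(\Sph)$. We call such an element \emph{entire} if it extends holomorphically to all $u\in\mathbb C$.

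\begin{theorem}[Fields with one potential]\label{thm:C}
Let $|a|<m$ and let $F$ be a smooth charge-free Maxwell field on $\Mbar$.
\begin{enumerate}
\item There is a Debye potential $\psi\in\Sp(\Mext)$ with $F=dA[\psi]$ if and only if the equation
\begin{equation}\label{eq:crit}
QY^2\psi_0=\beta|_\HH
\end{equation}
has a solution $\psi_0\in\Sp(\HH)$. In that case $\psi$ is smooth up to $\HH$.

\item Equation \eqref{eq:crit} is solvable if $a=0$. It is also solvable if $\beta|_\HH$ extends holomorphically to a strip $|\Im u|<c$ with $c>2|a|$.

\item Let $a\neq0$ and suppose that $\beta|_\HH=b(u)\sin^2\theta+H$, with $b\in C^\infty(\RR)$ and $H$ entire. Then \eqref{eq:crit} is solvable if and only if $b$ extends to a function that is smooth on $|\Im u|\le2|a|$ and holomorphic in the interior.
\end{enumerate}
\end{theorem}

The Coulomb field $F_C$ is the Maxwell field with $\alpha=\beta=0$ and $w=1$.

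\begin{theorem}[Two potentials suffice]\label{thm:D}
Let $|a|<m$. Every smooth Maxwell field $F$ on $\Mbar$ can be written as
\[
F=c_0F_C+dA[\psi]+d\Ab[\chi],
\]
where $c_0\in\mathbb C$, and where $\psi\in\Sp(\Mbar)$ and $\chi\in\Sm(\Mbar)$ satisfy $\TT\psi=0$ and $\TTb\chi=0$. The potential $\chi$ can be chosen in any neighborhood of zero. In particular, the Debye fields $dA[\psi]$ are dense among the smooth charge-free Maxwell fields on $\Mbar$.
\end{theorem}

No growth or decay condition is imposed in these statements.

\begin{remark}\label{rmk:examples}
Every $b\in C^\infty(\RR)$ occurs in Theorem \ref{thm:C} (3), and one can take $H=0$ when $b$ has compact support, see Section \ref{sec:end}. Thus any nonzero dipole pulse of finite duration on $\HH$ gives a field which is not of the form $dA[\psi]$. The choice $b=(u^2+4a^2)^{-1}$ shows that Theorem \ref{thm:C} (2) is false for $c=2|a|>0$.
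\end{remark}

\begin{remark}
Only Maxwell fields are considered here. For spin two, the Teukolsky--Starobinsky identities contain an additional term proportional to $m\pr_t$, and our arguments do not apply.
\end{remark}

\subsubsection{Strategy of the proof}

If $dA=F$ and $A(Y)=0$, then $F(Y,N)$ lies in the range of $Y$. Similarly, if $\alpha$ comes from a Maxwell field, then $Q^{-1}N(N+\De')\alpha$ lies in the range of $\ov Y$. Where $ax\neq0$, the bracket $[Y,\ov Y]$ is transversal to the span of $Y$ and $\ov Y$, so these are operators of Lewy type. Their unsolvability is not enough by itself, since our right-hand sides are constrained by the field equations. The point is that their characteristic covectors include the principal null covectors. Hence there are solutions of the field equations which concentrate exactly where solvability fails. For Theorem \ref{thm:A} they are null Maxwell fields, and for Theorem \ref{thm:B} they are Gaussian beams. H\"ormander's category argument then applies.

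For Theorem \ref{thm:C}, we put a potential of $F|_\HH$ in the form \eqref{eq:A} and extend it along $D$. For Theorem \ref{thm:D}, we note that $\chi$ contributes $N(N+\De')\chi$ to $\beta$. On $\HH$ this is an ordinary differential operator along the generators, so it presents no obstruction. We use $\chi$ to make $\beta|_\HH$ entire, and then apply Theorem \ref{thm:C}.

\subsection{Organization of the paper}

Section \ref{sec:formalism} collects the identities satisfied by Maxwell fields and Debye potentials. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:negative}, Theorem \ref{thm:C} in Section \ref{sec:one}, and Theorem \ref{thm:D} in Section \ref{sec:two}.

\section{Maxwell fields in the principal null frame}\label{sec:formalism}

\subsection{Commutation formulas}

Each of $D$, $N$ commutes with each of $Y$, $\ov Y$, $E$, $\ov E$. Directly from \eqref{eq:frame},
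\begin{gather}
[D,N]=\De'D-4r\pr_u,\qquad [Y,E]=Q'Y+4iax\,\pr_u,\label{eq:comm}\\
2|q|^2\pr_u=\De D-N+ia(QY-E),\label{eq:du}\\
Dq=D\ov q=1,\qquad Nq=N\ov q=\De,\qquad Yq=\ov Yq=ia,\qquad Y\ov q=\ov Y\ov q=-ia.\label{eq:dq}
\end{gather}
The reflection $\iota:(t,\phi)\mapsto(-t,-\phi)$ is an isometry of $\Mext$. It exchanges $D$ with $\De^{-1}N$ and $Y$ with $\ov Y$, so it preserves \eqref{eq:sd}.

On $\HH$, the vectorfield $N=-2K$ is tangent to the generators and $Nu=-2(r_+^2+a^2)$. Linear transport equations along $N$ can thus be solved globally on $\HH$, with data on any sphere $\{u=\mathrm{const}\}$.

\subsection{Regularity on the axis}\label{sec:axis}

The vectorfield $E$ is smooth, and it vanishes on the axis. We define $\Sp$ as the space of functions $B(E)$, where $B$ is a smooth complex 1-form, and $\Sm$ as its complex conjugate. On $\Sph$ we use $E_0=Q\ov{Y}_0$ in place of $E$, where $Y_0=\pr_x+iQ^{-1}\pr_\varphi$. These are the spaces of smooth sections of the two spin-weighted line bundles, and we give them the corresponding topology. Note that $Q=dx(E)$ belongs to both.

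We use the following standard facts on spin-weighted functions.
\begin{itemize}
\item The operators $D$, $N$, $\pr_u$, $\pr_\varphi$ preserve $\mathcal S_\pm$. Moreover $E:C^\infty\to\Sp$ and $Y:\Sp\to C^\infty$, and likewise for the conjugates.
\item A smooth 1-form $B$ amounts to an arbitrary choice of $B(D),B(N)\in C^\infty$, $B(E)\in\Sp$ and $B(\ov E)\in\Sm$. For 1-forms on $\HH$, the component $B(D)$ is omitted.
\item After division by $|q|^2$, the operators $\PP$, $\TT$, $\TTb$ are normally hyperbolic on the respective line bundles.
\item For any Riemannian metric on $\Sph$, every smooth $(0,1)$-form is $\ov\pr$ of a smooth function.
\end{itemize}
By the last fact, $E_0$ and $\ov E_0$ are isomorphisms from the smooth functions of mean zero onto $\Sp(\Sph)$ and $\Sm(\Sph)$. Since $Y_0E_0$ is the round Laplacian,
\begin{equation}\label{eq:iso}
QY_0^2=\ov E_0Y_0:\Sp(\Sph)\to\Sm(\Sph)\quad\text{is an isomorphism.}
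\end{equation}
Identities between smooth objects will be checked away from the axis. They extend to it by continuity.

\subsection{Maxwell equations}

The next lemma is classical, see Chapter 8 of \cite{Cha}.

\begin{lemma}\label{lem:Maxwell}
A self-dual 2-form, possibly distributional, is closed away from the axis if and only if, there,
\begin{equation}\label{eq:Max}
\begin{aligned}
Dw&=-\ov q^2Y(\alpha/\ov q), &\qquad \ov Ew&=-\ov q^2D(\beta/\ov q),\\
Nw&=\ov q^2\,\ov Y(\beta/\ov q), & Ew&=\ov q^2(N+\De')(\alpha/\ov q).
\end{aligned}
\end{equation}
In that case $\PP\alpha=0$, and the Teukolsky--Starobinsky identity
\begin{equation}\label{eq:TS}
N(N+\De')\alpha=Q\ov Y^2\beta
\end{equation}
holds.
\end{lemma}

\begin{proof}
By \eqref{eq:sd}, \eqref{eq:components} and \eqref{eq:du},
\begin{align*}
2\ov qF(\pr_u,D)&=-w/\ov q-ia\alpha, & 2\ov qF(\pr_u,N)&=-\De w/\ov q+ia\beta,\\
2\ov qF(\pr_u,Y)&=iaw/\ov q+\beta/Q, & 2\ov qF(\pr_u,E)&=iaQw/\ov q-\De\alpha.
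\end{align*}
Inserting these, \eqref{eq:comm} and \eqref{eq:dq} in the invariant formula for the exterior derivative gives
\begin{align*}
\ov q\,dF(D,Y,E)&=q\big(Dw+\ov qY\alpha+ia\alpha\big),\\
\ov q\,dF(D,N,\ov E)&=-q\big(\ov Ew+\ov qD\beta-\beta\big),\\
\ov q\,dF(N,Y,E)&=q\big(Nw-\ov q\,\ov Y\beta-ia\beta\big),\\
\ov q\,dF(D,N,E)&=-q\big(Ew-\ov q(N+\De')\alpha+\De\alpha\big).
\end{align*}
This proves \eqref{eq:Max}. From \eqref{eq:Max} we get $NEw=\ov qN(N+\De')\alpha$ and $ENw=\ov qQ\ov Y^2\beta$, which yields \eqref{eq:TS}. Using also \eqref{eq:du}, we get $0=DEw-EDw=\ov q\,\PP\alpha$.
\end{proof}

\subsection{The field of a Debye potential}

\begin{lemma}\label{lem:Debye}
For any function or distribution $\psi$, the form $G=dA[\psi]$ satisfies
\begin{equation}\label{eq:dA}
\begin{gathered}
G(D,Y)=0,\qquad G(D,N)+G(Y,E)=0,\qquad G(N,E)=-q\TT\psi,\\
G(D,E)=-qD^2\psi,\qquad G(Y,N)=qY^2\psi.
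\end{gathered}
\end{equation}
Hence $dA[\psi]$ is a Maxwell field if and only if $\TT\psi=0$, and then $\alpha=D^2\psi$ and $\beta=QY^2\psi$.

If $\chi\in\Sm(\Mbar)$, then $d\Ab[\chi]$ is a Maxwell field on $\Mbar$ if and only if $\TTb\chi=0$, and then $\beta=N(N+\De')\chi$.
\end{lemma}

\begin{proof}
The formulas for $G(D,Y)$, $G(D,E)=D(A(E))$ and $G(Y,N)=Y(A(N))$ follow from \eqref{eq:dq}. By \eqref{eq:du},
\begin{align*}
G(N,E)&=N(\psi-qD\psi)-E(qY\psi-ia\psi)\\
&=-q(ND+EY)\psi-2|q|^2\pr_u\psi=-q\TT\psi.
\end{align*}
Also by \eqref{eq:du}, we have $2\ov qA(\pr_u)=-(Y\psi-iaD\psi)$. Finally, \eqref{eq:comm} gives
\begin{align*}
G(D,N)&=qDY\psi+Y\psi-iaD\psi+4rA(\pr_u),\\
G(Y,E)&=-qDY\psi+Y\psi-iaD\psi-4iaxA(\pr_u),
\end{align*}
and the sum of these vanishes. This proves \eqref{eq:dA}.

On $\Mext$, define $\psi$ by $\psi\circ\iota=\De\chi$. Then $\Ab[\chi]=\iota^*A[\psi]$ and $(\TT\psi)\circ\iota=\De\TTb\chi$. This gives the second equivalence on $\Mext$, and by continuity on $\Mbar$. Lastly,
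\[
q\beta=d\Ab(\ov E,N)=-N\big(\De\chi-q(N+\De')\chi\big)=qN(N+\De')\chi.\qedhere
\]
\end{proof}

\subsection{Extension of local solutions}

The spacetime $\MM$ is globally hyperbolic, since it is the time reverse of the spacetime in Proposition 5.3 of \cite{GHW}. It is therefore foliated by smooth spacelike Cauchy hypersurfaces \cite{BS}. The region $\Mext$ is globally hyperbolic too, with Cauchy hypersurfaces $\{t=\mathrm{const}\}$. On such spacetimes, the Cauchy problem for a normally hyperbolic operator has a unique smooth solution, which depends continuously on the data and propagates causally \cite{BGP}. The same is true of the Maxwell equations. Their Cauchy datum is the pullback of $F$, which is an arbitrary closed complex 2-form.

\begin{lemma}\label{lem:ext}
Let $U$ be a neighborhood of $P\in\Mext$. There are a neighborhood $U'\subset U$ of $P$ and a continuous linear map which sends each smooth Maxwell field $G$ on $U$ to an exact smooth Maxwell field on $\MM$ that equals $G$ on $U'$ and has compactly supported Cauchy data.
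\end{lemma}

\begin{proof}
Take a spacelike Cauchy hypersurface of $\MM$ through $P$, and in it a coordinate ball around $P$ contained in $U$. The homotopy operator of the Poincar\'e lemma writes the pullback of $G$ to this ball as $dB$, with $B$ depending linearly and continuously on $G$. Let $\kappa$ be a cut-off supported in the ball and equal to $1$ near $P$. We solve the Maxwell equations with datum $d(\kappa B)$. The solution is exact because its datum is. By finite speed of propagation, it equals $G$ on a fixed neighborhood of $P$.
\end{proof}

Applied to a field given by Theorem \ref{thm:A}, the lemma shows that the local obstruction also occurs for charge-free fields with compactly supported Cauchy data.

\section{Generic non-existence results}\label{sec:negative}

In this section $0<|a|<m$, and we prove Theorems \ref{thm:A} and \ref{thm:B}. Integrals are taken with respect to $du\,dr\,dx\,d\varphi$. For this measure, the transposes of $Y$ and $\ov Y$ are $-Y$ and $-\ov Y$.

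\subsection{A phase concentrating on a principal null geodesic}

Write $y=(u,x,\varphi)$. We call a point $P=(r_0,y_0)\in\Mext$ \emph{admissible} if $x_0\notin\{0,\pm1\}$. Put $Q_0=Q(x_0)$ and $s=-\operatorname{sign}(ax_0)$.

\begin{lemma}\label{lem:phase}
For admissible $P$, there is a smooth function $\Phi(y)$, defined near $y_0$, such that
\[
\ov Y\Phi=0,\qquad d\Phi(y_0)=s(du-aQ_0d\varphi),\qquad C^{-1}|y-y_0|^2\le\Im\Phi\le C|y-y_0|^2.
\]
\end{lemma}

\begin{proof}
The functions
\[
z_1=u-u_0+ia(x-x_0),\qquad z_2=\varphi-\varphi_0+i(\operatorname{artanh}x-\operatorname{artanh}x_0)
\]
are annihilated by $\ov Y$. Taylor's formula gives
\[
s\,\Im(z_1-aQ_0z_2)=\frac{|ax_0|}{Q_0}(x-x_0)^2+O(|x-x_0|^3).
\]
Set $\Phi=s(z_1-aQ_0z_2)+i\epsilon(z_1^2+z_2^2)$. The imaginary part of the last term is $\epsilon\big((u-u_0)^2+(\varphi-\varphi_0)^2+O(|x-x_0|^2)\big)$. Hence all three properties hold when $\epsilon>0$ is small.
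\end{proof}

For $\la\geq1$, let $h_\la=e^{i\la\Phi}$. On a fixed neighborhood of $P$ we have
\begin{equation}\label{eq:h}
Dh_\la=\ov Yh_\la=0,\qquad D\ov h_\la=Y\ov h_\la=0,\qquad \|h_\la\|_{C^k}=O(\la^k).
\end{equation}
A \emph{cut-off at $P$} is a product $\eta=\eta_1(r)\eta_2(y)$ of nonnegative test functions, with $\eta_1(r_0)>0$ and $\eta_2=1$ near $y_0$. If its support is small, then
\begin{equation}\label{eq:gauss}
\int\eta|h_\la|^2\simeq\la^{-3/2}.
\end{equation}

\subsection{The category argument}

The following lemma adapts the argument of \cite{Hor} to right-hand sides which range over a space of solutions.

\begin{lemma}\label{lem:Baire}
Let $(V,k_\la)$ be either $(Y,\ov h_\la)$ or $(\ov Y,h_\la)$. Let $\mathbf X$ be a Fr\'echet space, and let $\Lambda$ be a continuous linear map from $\mathbf X$ to the smooth functions on $\Mext\cap\{Q>0\}$. Assume that for each admissible $P$ there is a family $X_\la\in\mathbf X$ such that:
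\begin{enumerate}
\item each continuous seminorm of $X_\la$ grows at most polynomially in $\la$;
\item for each cut-off $\eta$ at $P$ with small enough support, $\big|\int(\Lambda X_\la)\eta k_\la\big|\geq\la^{-2}$ for all large $\la$.
\end{enumerate}
Then the set of $X\in\mathbf X$ for which $Vv=\Lambda X$ has a distributional solution $v$ on some nonempty open set is meagre.
\end{lemma}

\begin{proof}
Choose countably many coordinate boxes $\mathcal B$, centered at admissible points, such that every nonempty open subset of $\Mext$ contains the closure of one of them. For $n\in\mathbb N$, let
\[
Z_{\mathcal B,n}=\Big\{X\in\mathbf X:\ \Big|\int(\Lambda X)f\Big|\le n\|Vf\|_{C^n}\ \text{ for all }f\in C_c^\infty(\mathcal B)\Big\}.
\]
A distribution has finite order on compact sets. Hence the set in the statement is contained in the union of the $Z_{\mathcal B,n}$. Each $Z_{\mathcal B,n}$ is closed, convex and symmetric. If it had an interior point, it would contain a neighborhood of zero. There would then be a continuous seminorm $\|\cdot\|_*$ such that
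\[
\Big|\int(\Lambda X)f\Big|\le\|X\|_*\|Vf\|_{C^n}\qquad\text{for all }X\in\mathbf X,\ f\in C_c^\infty(\mathcal B).
\]
Take $X=X_\la$ and $f=\eta k_\la$, where $\eta$ is a cut-off at the center of $\mathcal B$ with small support. By \eqref{eq:h}, $Vf=\eta_1(V\eta_2)k_\la$. Since $\Im\Phi$ has a positive lower bound on the support of $V\eta_2$, the right-hand side decays exponentially in $\la$. The left-hand side is at least $\la^{-2}$, a contradiction. So each $Z_{\mathcal B,n}$ is nowhere dense.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

Let $\mathbf X$ be the space of smooth Maxwell fields on $\Mext$, and let $\Lambda F=F(Y,N)=q\beta/Q$. If $F=dA$ and $A(\ov E)=0$ on an open set, then $\Lambda F=Y(A(N))$ on that set minus the axis. We apply Lemma \ref{lem:Baire} with $V=Y$.

Let $P$ be admissible. By \eqref{eq:Max} and \eqref{eq:h}, the components
\[
\alpha=w=0,\qquad \beta=\ov q\,h_\la
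\]
define a Maxwell field on a fixed neighborhood of $P$. Lemma \ref{lem:ext} provides fields $F_\la\in\mathbf X$, with polynomially bounded seminorms, which have these components on a fixed smaller neighborhood. For a cut-off $\eta$ at $P$ supported there, \eqref{eq:gauss} gives
\[
\int(\Lambda F_\la)\eta\ov h_\la=\int\frac{|q|^2}{Q}\eta|h_\la|^2\simeq\la^{-3/2}.
\]
By Lemma \ref{lem:Baire}, the fields which somewhere have a potential with $A(\ov E)=0$ form a meagre set. Those which somewhere have a potential with $A(E)=0$ form its image under the automorphism $\iota^*$ of $\mathbf X$, which is meagre as well. Theorem \ref{thm:A} follows. \qed

\subsection{Proof of Theorem \ref{thm:B}}

Let $\mathbf X=\{\alpha\in\Sp(\Mext):\PP\alpha=0\}$ and $\Lambda\alpha=Q^{-1}N(N+\De')\alpha$. If $\alpha$ comes from a Maxwell field on an open set, then \eqref{eq:TS} gives $\Lambda\alpha=\ov Y(\ov Y\beta)$ there, away from the axis. It suffices to check the hypotheses of Lemma \ref{lem:Baire} with $V=\ov Y$. Fix an admissible point $P$.

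\medskip\noindent\textbf{Step 1.} We construct an approximate solution. Let $q_0=r+iax_0$ and
\[
\gamma_\la=\mu(r)\ov h_\la,\qquad \mu=\frac{1}{q_0\ov q_0^{\,2}}.
\]
Since $Y\gamma_\la=0$, we find
\[
\PP\gamma_\la=\Big((\De\mu)''+2i\la\big(\pr_r(\mu K\ov\Phi)+q\mu\,\pr_u\ov\Phi\big)\Big)\ov h_\la.
\]
At $y=y_0$, Lemma \ref{lem:phase} gives $K\ov\Phi=s|q_0|^2$ and $\pr_u\ov\Phi=s$. There, the coefficient of $2i\la$ is $s\big(\pr_r(\ov q_0^{\,-1})+\ov q_0^{\,-2}\big)=0$. Hence, on a fixed neighborhood of $P$,
\begin{equation}\label{eq:beam}
|\PP\gamma_\la|\lesssim(1+\la|y-y_0|)e^{-\la|y-y_0|^2/C},\qquad \|\PP\gamma_\la\|_{L^2}\lesssim\la^{-1/4}.
\end{equation}

\medskip\noindent\textbf{Step 2.} Let $\kappa$ be a test function supported in this neighborhood and equal to $1$ near $P$. Let $\alpha_\la\in\mathbf X$ have the same Cauchy data as $\kappa\gamma_\la$ on $\{t=t(P)\}$. By \eqref{eq:h} and continuous dependence on the data, the seminorms of $\alpha_\la$ are polynomially bounded.

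The difference $\alpha_\la-\gamma_\la$ has zero Cauchy data near $P$. By the local energy estimate and \eqref{eq:beam}, there is a neighborhood $U'$ of $P$, independent of $\la$, such that
\begin{equation}\label{eq:err}
\|\alpha_\la-\gamma_\la\|_{H^1(U')}\lesssim\la^{-1/4}.
\end{equation}

\medskip\noindent\textbf{Step 3.} Let $\eta$ be a cut-off at $P$ supported in $U'$. Then $\|\eta h_\la\|_{H^1}\lesssim\la^{1/4}$. One integration by parts and \eqref{eq:err} give
\[
\int\Lambda(\alpha_\la-\gamma_\la)\,\eta h_\la=O(1).
\]
On the other hand,
\[
\Lambda\gamma_\la=\big(-4\la^2Q^{-1}(K\ov\Phi)^2\mu+O(\la)\big)\ov h_\la.
\]
At $y=y_0$ we have $(K\ov\Phi)^2\mu=q_0$, whose real part is positive. If the support of $\eta$ is small, \eqref{eq:gauss} therefore gives $\big|\int(\Lambda\gamma_\la)\eta h_\la\big|\gtrsim\la^{1/2}$ for large $\la$. The same lower bound then holds for $\alpha_\la$. Lemma \ref{lem:Baire} applies, and Theorem \ref{thm:B} is proved. \qed

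\section{Fields with one potential}\label{sec:one}

This section contains the proof of Theorem \ref{thm:C}.

\subsection{A Cauchy--Riemann equation on the space of generators}

On $\HH$, set $\sigma=|q|^2/(r_+^2+a^2)$. Then
\begin{equation}\label{eq:ES}
\ov E=\ov E_S+\frac{iaQ}{r_+^2+a^2}K,\qquad \ov E_S:=Q\pr_x+i\sigma\pr_\varphi.
\end{equation}

\begin{lemma}\label{lem:dbar}
If $f\in\Sm(\HH)$ and $Nf=0$, then $f=\ov Ev$ for some $v\in C^\infty(\HH)$ with $Nv=0$.
\end{lemma}

\begin{proof}
The vectorfield $\ov E_S$ is tangent to the sphere $S=\HH\cap\{u=0\}$. It is null for the induced metric, which is a constant multiple of $\sigma d\theta^2+\sigma^{-1}\sin^2\theta\,d\varphi^2$. For a suitable orientation it thus spans the $(0,1)$ directions away from the poles.

By \eqref{eq:ES} and $Q=dx(\ov E_S)$, the restriction of $f$ to $S$ equals $B(\ov E_S)$ for a smooth 1-form $B$ on $S$. Solving the $\ov\pr$ equation on $S$ gives $v$ with $\ov E_Sv=f|_S$. Extend $v$ by $Nv=0$. Then $\ov Ev-f$ vanishes on $S$ and is annihilated by $N$, so it vanishes on $\HH$.
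\end{proof}

\subsection{Proof of Theorem \ref{thm:C} (1)}

Suppose that $F=dA[\psi]$ on $\Mext$. Then $D^2\psi=\alpha$ by Lemma \ref{lem:Debye}, and integration in $r$ shows that $\psi$ extends smoothly to $\HH$. Its restriction solves \eqref{eq:crit}, because $\beta=QY^2\psi$.

Conversely, let $\psi_0$ solve \eqref{eq:crit}.

\medskip\noindent\textbf{Step 1.} We choose a gauge on $\HH$. Since $F$ is charge-free, its pullback to $\HH$ equals $dB$ for a smooth 1-form $B$. Adding to $B$ the differential of a solution of a transport equation along $N$, we arrange that
\begin{equation}\label{eq:BN}
B(N)=qY\psi_0-ia\psi_0.
\end{equation}
Then
\[
q\beta=dB(\ov E,N)=\ov E(B(N))-N(B(\ov E))=qQY^2\psi_0-N(B(\ov E)).
\]
By \eqref{eq:crit}, $N(B(\ov E))=0$. Lemma \ref{lem:dbar} gives $v$ with $Nv=0$ and $\ov Ev=B(\ov E)$. Replacing $B$ by $B-dv$, we keep \eqref{eq:BN} and obtain $B(\ov E)=0$.

\medskip\noindent\textbf{Step 2.} Let $\psi_1=q^{-1}(\psi_0-B(E))\in\Sp(\HH)$, and define $\psi\in\Sp(\Mbar)$ by
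\[
D^2\psi=\alpha,\qquad \psi|_\HH=\psi_0,\qquad D\psi|_\HH=\psi_1.
\]
By \eqref{eq:A} and Step 1, the pullback of $A[\psi]$ to $\HH$ is $B$. Thus $G=F-dA[\psi]$ is a closed 2-form whose pullback to $\HH$ vanishes.

\medskip\noindent\textbf{Step 3.} We show that $G=0$. By \eqref{eq:sd} and \eqref{eq:dA},
\[
G(D,Y)=G(D,E)=0,\qquad G(D,N)=-G(Y,E).
\]
With \eqref{eq:comm} and \eqref{eq:du}, this gives
\[
0=dG(D,Y,E)=D\big(G(Y,E)\big)+4iax\,G(D,\pr_u)=\Big(D+\frac{2iax}{|q|^2}\Big)G(Y,E).
\]
As $G(Y,E)$ vanishes on $\HH$, it vanishes everywhere. Hence $G(D,\cdot)=0$, and by Cartan's formula $G$ is invariant under the flow of $D$. So $G$ is determined by its pullback to $\HH$, and $G=0$.

We have shown that $F=dA[\psi]$. Since $F$ is self-dual, Lemma \ref{lem:Debye} gives $\TT\psi=0$. \qed

\subsection{Proof of Theorem \ref{thm:C} (2)}

If $a=0$, then $Y=Y_0$, and we apply \eqref{eq:iso} for each $u$. For $a\neq 0$ we conjugate $Y$ to $Y_0$ by the complex shift $u\mapsto u-iax$ of Newman and Janis \cite{NJ}.

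Let $\beta(z,\omega)$, with $|\Im z|<c$ and $\omega\in\Sph$, be the holomorphic extension of $\beta|_\HH$. For $|\Im z|<c-|a|$, set
\[
\widetilde\beta(z,\omega)=\beta\big(z+iax(\omega),\omega\big),\qquad \widetilde\psi(z,\cdot)=(QY_0^2)^{-1}\widetilde\beta(z,\cdot).
\]
These are holomorphic functions of $z$ with values in $\Sm(\Sph)$ and, by \eqref{eq:iso}, in $\Sp(\Sph)$. Since $|a|<c-|a|$, the formula $\psi_0(u,\omega)=\widetilde\psi(u-iax(\omega),\omega)$ defines an element of $\Sp(\HH)$. As $Y(u-iax)=0$, we obtain
\[
QY^2\psi_0=(QY_0^2\widetilde\psi)(u-iax,\omega)=\widetilde\beta(u-iax,\omega)=\beta(u,\omega),
\]
which is \eqref{eq:crit}. \qed

\subsection{Proof of Theorem \ref{thm:C} (3)}

The preceding argument solves \eqref{eq:crit} with right-hand side $H$. So we need only consider the equation $Y^2\psi_0=b(u)$. Averaging in $\varphi$, we may take $\psi_0$ axisymmetric. The axisymmetric elements of $\Sp(\HH)$ are the smooth functions of $(u,x)\in\RR\times[-1,1]$ which vanish at $x=\pm1$. On them, $Y=\pr_x+ia\pr_u$ is the Cauchy--Riemann operator for the variable $z=u-iax$. Let $b_2$ satisfy $b_2''=b$.

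Suppose that $\psi_0$ is a solution. Then $W=a^2\psi_0+b_2(u)$ satisfies $Y^2W=0$. Hence the functions
\[
W_\pm=W+(\pm1-x)YW
\]
are annihilated by $Y$. They are holomorphic functions of $z$ in $|\Im z|<|a|$, smooth up to the boundary. On $x=\pm1$ we have $W_\pm=b_2(u)$, that is, $W_\pm(u\mp ia)=b_2(u)$. Thus $\zeta\mapsto W_\pm(\zeta\mp ia)$ extends $b_2$ to the closed strip between the lines $\Im\zeta=0$ and $\Im\zeta=\pm2a$. By Morera's theorem the two extensions glue holomorphically along the real axis. So $b_2$, and hence $b$, extends as claimed.

Conversely, if $b$ extends in this way, then so does $b_2$. The function
\[
\psi_0=\frac1{a^2}\Big(\frac{1+x}{2}b_2(z+ia)+\frac{1-x}{2}b_2(z-ia)-b_2(u)\Big)
\]
is smooth on $\RR\times[-1,1]$, vanishes at $x=\pm1$, and satisfies $Y^2\psi_0=b$. The proof of Theorem \ref{thm:C} is complete. \qed

\section{Completeness with two potentials}\label{sec:two}

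We now prove Theorem \ref{thm:D}. In this section, $\mathbf X$ denotes the Fr\'echet space of solutions $\chi\in\Sm(\Mbar)$ of $\TTb\chi=0$.

\subsection{Prescribing a potential on the horizon}

\begin{lemma}\label{lem:data}
If $f\in\Sm(\HH)$ vanishes for $u\le u_0$, then there is $\chi\in\mathbf X$ with $\chi|_\HH=f$.
\end{lemma}

\begin{proof}
We have $\TTb=\De\pr_r^2+2(\De'-K)\pr_r+\mathcal L$, where $\mathcal L$ contains no $r$ derivative. Write $\chi_k=\pr_r^k\chi|_\HH$. The equation $\pr_r^k\TTb\chi|_\HH=0$ expresses
\[
\big(N+(k+2)\De'(r_+)\big)\chi_{k+1}
\]
linearly in terms of $\chi_0,\dots,\chi_k$ and their tangential derivatives. Starting from $\chi_0=f$, we solve these transport equations in turn, with $\chi_{k+1}=0$ for $u\le u_0$. Borel's lemma gives $\chi'\in\Sm(\MM)$ which has these derivatives on $\HH$ and is supported in $\{u\geq u_0,\ r\le r_++1\}$. Then $\TTb\chi'$ vanishes to infinite order on $\HH$. Hence $R=\mathbf 1_{\{r\geq r_+\}}\TTb\chi'$ is smooth on $\MM$.

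By \eqref{eq:metric},
\[
|q|^2g^{-1}\big(d(u+r),d(u+r)\big)=-|q|^2-2mr<0,
\]
so $u+r$ is a time function on $\MM$. Using a partition of unity in $u$, write $R$ as a sum of compactly supported pieces, on whose supports $u+r$ tends to $+\infty$. The retarded solutions for these pieces form a locally finite sum $\chi''$. It satisfies $\TTb\chi''=R$ and is supported in the causal future of $\Mbar$. This future is $\Mbar$ itself, because $r$ increases along future directed causal curves in $\{r<r_+\}$. Thus $\chi''$ vanishes for $r<r_+$, and by continuity on $\HH$. The restriction of $\chi'-\chi''$ to $\Mbar$ is the required solution.
\end{proof}

\subsection{Approximation by entire data}

The support condition in Lemma \ref{lem:data} can be removed at the price of an entire error. The iteration below follows Whitney's proof of his approximation theorem \cite{Whi}.

\begin{lemma}\label{lem:approx}
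Let $f\in\Sm(\HH)$. Every neighborhood of zero in $\mathbf X$ contains an element $\chi$ such that $f-\chi|_\HH$ is entire.
\end{lemma}

\begin{proof}
Let $\operatorname{dist}$ be a complete translation invariant metric on $\mathbf X$, and let $\epsilon>0$. For $j\geq0$, let $\mathbf G_j\subset\Sm(\HH)$ be the closed subspace of functions supported in $|u|\le j+2$. By Lemma \ref{lem:data}, restriction to $\HH$ maps the closed subspace $\{\chi\in\mathbf X:\chi|_\HH\in\mathbf G_j\}$ onto $\mathbf G_j$. By the open mapping theorem, this map is open.

We construct $\chi^{(j)}\in\mathbf X$ and entire functions $H_j$ such that the remainders
\[
f_0=f,\qquad f_{j+1}=f_j-\chi^{(j)}|_\HH-H_j
\]
satisfy $f_j=0$ for $|u|<j$. Suppose that $f_j$ has been constructed. Let $\zeta(u)$ be a cut-off equal to $1$ on $|u|\le j+1$ and supported in $|u|\le j+2$. For $\delta>0$, consider the entire function
\[
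H^\delta(z)=\frac1{\sqrt{\pi\delta}}\int_\RR e^{-(z-v)^2/\delta}\zeta(v)f_j(v)\,dv.
\]
As $\delta\to0$, the following hold.
\begin{itemize}
\item We have $H^\delta\to\zeta f_j$ in $\Sm(\HH)$. Hence $\zeta(\zeta f_j-H^\delta)\to0$ in $\mathbf G_j$.
\item If $j\geq1$, then $H^\delta(z)\to0$ in $\Sm(\Sph)$, uniformly for $|z|\le j/2$. Indeed, the integrand is supported in $|v|\geq j$, and there $\Re\big((z-v)^2\big)\geq v^2/2-|z|^2\geq j^2/4$.
\end{itemize}
We can therefore fix $\delta$, set $H_j=H^\delta$, and find $\chi^{(j)}\in\mathbf X$ such that
\[
\chi^{(j)}|_\HH=\zeta(\zeta f_j-H_j),\qquad \operatorname{dist}(\chi^{(j)},0)\le2^{-j-1}\epsilon,
\]
and, if $j\ge1$, such that $\|H_j(z)\|_{C^j}\le2^{-j}$ for $|z|\le j/2$. Here $C^j$ denotes the norm on sections over $\Sph$. Since $\zeta=1$ on $|u|\le j+1$, the remainder $f_{j+1}$ vanishes there.

The series $\chi=\sum\chi^{(j)}$ converges in $\mathbf X$, and $\operatorname{dist}(\chi,0)\le\epsilon$. The series $H=\sum H_j$ converges locally uniformly on $\mathbb C$, so $H$ is entire. Since $f_j\to0$, we conclude that $f=\chi|_\HH+H$.
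\end{proof}

\subsection{Proof of Theorem \ref{thm:D}}

\noindent\textbf{Step 1.} We remove the charge. By \eqref{eq:components} and \eqref{eq:ES}, on $\HH$ we have
\[
F_C(\pr_x,\pr_\varphi)=\frac{i(r_+^2+a^2)}{2\ov q^2},\qquad \int_{\Sph}F_C(\pr_x,\pr_\varphi)\,dx\,d\varphi=2\pi i\neq0.
\]
After subtracting a multiple of $F_C$, we may assume that $F$ is charge-free.

\medskip\noindent\textbf{Step 2.} Solving two transport equations, we find $f\in\Sm(\HH)$ with $N(N+\De')f=\beta|_\HH$. By Lemma \ref{lem:approx}, the prescribed neighborhood of zero contains $\chi\in\mathbf X$ such that $H=f-\chi|_\HH$ is entire. By Lemma \ref{lem:Debye}, $F'=F-d\Ab[\chi]$ is a smooth charge-free Maxwell field on $\Mbar$, and its component $\beta'$ satisfies
\[
\beta'|_\HH=N(N+\De')H.
\]
On $\HH$, the operator $N(N+\De')$ is a polynomial in $\pr_u$ and $\pr_\varphi$ with constant coefficients. So $\beta'|_\HH$ is entire.

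\medskip\noindent\textbf{Step 3.} By parts (1) and (2) of Theorem \ref{thm:C}, $F'=dA[\psi]$ for some $\psi\in\Sp(\Mbar)$ with $\TT\psi=0$. This is the required decomposition. The density statement follows because $\chi\mapsto d\Ab[\chi]$ is continuous. \qed

\subsection{Two consequences}\label{sec:end}

We first justify Remark \ref{rmk:examples}. Given $b\in C^\infty(\RR)$, solve the ordinary differential equation $N(N+\De')\widetilde b=b$ on $\HH$ for a function $\widetilde b(u)$. Apply Lemma \ref{lem:approx} to $f=\widetilde b(u)Q$. The resulting field $d\Ab[\chi]$ is charge-free, and its component $\beta|_\HH$ equals $b(u)\sin^2\theta$ plus an entire function. If $b$ has compact support, we choose $\widetilde b$ vanishing for very negative $u$ and use Lemma \ref{lem:data} instead. The entire term is then absent.

Finally, Lemma \ref{lem:ext} and Theorems \ref{thm:A} and \ref{thm:D} together determine the number of potentials needed locally.

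\begin{corollary}
Let $0<|a|<m$. Every smooth Maxwell field defined near a point of $\Mext$ is, on a smaller neighborhood of that point, the sum of two smooth Debye fields $dA[\psi]+d\Ab[\chi]$. In general, a single Debye field of either type does not suffice.
\end{corollary}

\end{document}
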